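\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{mainthm}{Theorem}
\newtheorem{restated}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Isometries of the Ferrand and Kulkarni--Pinkall metrics]{On Isometries of the Ferrand and Kulkarni--Pinkall Metrics: Local Structure, Rigidity, and Spiral Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all isometries of the Ferrand metric and of the Kulkarni--Pinkall metric between domains of the Riemann sphere, with no assumption on connectivity or on boundary regularity. Every such isometry is a M\"obius transformation, with one family of exceptions: the domains bounded by logarithmic spirals admit isometries given by complex powers. Already a local isometry between two open subsets must be M\"obius or, up to M\"obius transformations, a complex power. It follows that the two metrics have the same isometries, and that each determines the domain up to a M\"obius transformation. The proof uses the rectifiability of the normal bundle of a closed planar set to obtain a compatibility condition that the low regularity of the metrics does not provide.
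\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Throughout, a \emph{domain} is a non-empty connected open set $D\subset\Chat$ whose complement $E=\Chat\setminus D$ contains at least two points. For $z\in D\cap\C$ let
\begin{equation}\label{eq:def}
\varphi_D(z):=\sup_{a,b\in E}\frac{|a-b|}{|z-a|\,|z-b|},
\qquad
\mu_D(z):=\inf_{z\in B\subset D}\lambda_B(z),
\end{equation}
where $B$ ranges over the open round discs in $\Chat$ and $\lambda_B$ is the density of the hyperbolic metric of curvature $-1$. The length metrics defined by $\varphi_D|\mathrm dz|$ and $\mu_D|\mathrm dz|$ are the \emph{Ferrand metric}\footnote{This is not the conformal invariant defined by extremal length that also carries Ferrand's name.} \cite{Ferrand} and the \emph{Kulkarni--Pinkall metric} \cite{KP}. In the theory of complex projective structures the latter is known as the Thurston metric \cite{Dumas}.

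Both metrics are preserved by M\"obius transformations, a term which in this paper includes the orientation-reversing ones. The \emph{isometry problem} asks whether they have any other isometries, see \cite{HIMPS,HIM}. Since the densities are continuous, an isometry is conformal or anticonformal. In dimension three and higher, Liouville's theorem therefore answers the question. In the plane one has to decide which of the many conformal maps preserve a density that is defined by an extremal problem on an arbitrary closed set.

\subsection{Main results}
We let $\rho$ stand for either $\varphi$ or $\mu$, and treat the two metrics together. Our first result is local.

\begin{mainthm}\label{thm:local}
Let $D,D'$ be domains, let $G\subset D$ be open and connected, and let $f:G\to D'$ be a conformal embedding with $(\rho_{D'}\circ f)\,|f'|=\rho_D$. Then either $f$ is a M\"obius transformation, or there are M\"obius transformations $M_1,M_2$ for which $M_2^{-1}\circ f\circ M_1^{-1}$ is a branch of $z^\chi$, where $|\chi|=1$ and $\chi\ne\pm1$.
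\end{mainthm}

The second alternative occurs even for isometries between whole domains. For $\ell\in\R\setminus\{0\}$ and $0<\omega\le2\pi$, consider the strip and the \emph{spiral domain}
\[
\Sigma_{\ell,\omega}:=\{\zeta\in\C:0<\im((1-i\ell)\zeta)<\omega\},
\qquad
D_{\ell,\omega}:=\exp\Sigma_{\ell,\omega}.
\]
For $\omega<2\pi$ this is the Jordan domain between two logarithmic spirals from $0$ to $\infty$. For $\omega=2\pi$ it is the complement of one such spiral. The exponential is injective on the strip, so we may define
\[
P_\ell(e^\zeta):=\exp\Big(\frac{1-i\ell}{1+i\ell}\,\zeta\Big),\qquad\zeta\in\Sigma_{\ell,\omega}.
\]
This is a conformal map of $D_{\ell,\omega}$ onto $D_{-\ell,\omega}$, and it is not M\"obius. Our second and principal result solves the isometry problem.

\begin{mainthm}\label{thm:global}
A bijection $f:D\to D'$ between domains is an isometry of the Ferrand metrics if and only if it is an isometry of the Kulkarni--Pinkall metrics. This happens exactly when
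\begin{itemize}
\item[(i)] $f$ is the restriction of a M\"obius transformation, or
\item[(ii)] $f=M_2\circ P_\ell\circ M_1$, where $M_1,M_2$ are M\"obius transformations and $M_1(D)$ is a spiral domain $D_{\ell,\omega}$.
\end{itemize}
\end{mainthm}

In particular, all isometries are M\"obius if $D$ is not simply connected, and also if it is bounded by a $C^1$ curve. Our third result shows that, in spite of the exceptions, each metric determines the domain.

\begin{mainthm}\label{thm:groups}
Two domains are isometric in the Ferrand or the Kulkarni--Pinkall metric if and only if a M\"obius transformation maps one onto the other. The M\"obius self-maps of $D$ have index two in its isometry group if $D$ is a M\"obius image of a spiral domain, and form the whole isometry group otherwise.
\end{mainthm}

\subsection{Context}
We describe the earlier work on the isometry problem, and then the sources of the tools that we use.

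\subsubsection*{The quasihyperbolic metric}
The question was first studied for the density $1/\operatorname{dist}(z,\partial D)$, of which \eqref{eq:def} are M\"obius invariant counterparts. Martin and Osgood \cite{MO} showed that its isometries are conformal. H\"ast\"o \cite{Hasto} proved that they are M\"obius for domains with $C^3$ boundary, using the curvature of the metric and the medial axis.

\subsubsection*{The M\"obius invariant metrics}
The closest earlier result is due to Herron, Ibragimov and Minda \cite{HIM}. They studied the geodesics and the curvature of both metrics, and proved that Kulkarni--Pinkall isometries are M\"obius when the domain is neither simply nor doubly connected. H\"ast\"o, Ibragimov, Minda, Ponnusamy and Sahoo \cite{HIMPS} discuss the problem for all three metrics, and take the Kulkarni--Pinkall case further by means of the hyperbolic medial axis. To our knowledge the problem has remained open for the Kulkarni--Pinkall metric of simply connected domains, and for the Ferrand metric in general.

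\subsubsection*{The method}
We use the description of the densities by inversion \cite{HMM,HIM}, the Schwarzian of a conformal metric \cite{OS}, and the rectifiability of the normal bundle of a closed set \cite{HLW}. A non-M\"obius isometry turns out to produce two transversal fields of geodesic directions. For a smooth metric this would lead to the classical Liouville form $(U(s)+V(t))(\mathrm ds^2+\mathrm dt^2)$ and to a functional equation for $U$ and $V$.

The difficulty is regularity. The Ferrand density is in general only semiconvex, so all these objects exist only almost everywhere. Derivatives that exist almost everywhere need not commute, since by a theorem of Alberti \cite{Alberti} an arbitrary vector field agrees with a gradient outside a small set. Our main technical step, Proposition~\ref{prop:second}, recovers the missing commutation relation from the fact that the normal bundle of $E$ is one-dimensional.

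\subsection{Structure of the paper}
Section~\ref{sec:prelim} contains the basic properties of the densities and the measure-theoretic tools. In Section~\ref{sec:structure} we study how the extremal points in \eqref{eq:def} depend on $z$. In Section~\ref{sec:local} we apply this to both domains and prove Theorem~\ref{thm:local}. Section~\ref{sec:global} identifies the exceptional domains and contains the proofs of Theorems~\ref{thm:global} and~\ref{thm:groups}.

\subsection{Outlook}
Our arguments are qualitative. It would be interesting to know whether they have a quantitative form, in which a conformal map that changes the density by a factor close to one is shown to be close to one of the maps in Theorem~\ref{thm:local}.

\section{Densities and Diametral Pairs}\label{sec:prelim}

In this section we express both densities through the compact set
\[
K_z:=\{1/(a-z):a\in E\}\subset\C,\qquad z\in D\cap\C,
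\]
and collect the facts that are used in the rest of the paper.

\subsection{Basic Properties of the Densities}
The map $a\mapsto1/(a-z)$ takes the complement of a disc $B\ni z$ to a closed disc of diameter $\lambda_B(z)$. Thus $\varphi_D(z)$ is the diameter of $K_z$, and $\mu_D(z)$ is the diameter of the smallest disc containing $K_z$. In particular,
\begin{equation}\label{eq:bounds}
\frac{|a-b|}{|z-a|\,|z-b|}\le\rho_D(z)\le\lambda_B(z)
\qquad\text{for }a,b\in E\text{ and }z\in B\subset D.
\end{equation}
If $\infty\in D$, the first inequality bounds $\rho_D$ from below near $E$ by a positive multiple of $1/\operatorname{dist}(z,E)$. By M\"obius invariance, closed balls of the metric are therefore compact in every domain.

We write $u:=\log\rho_D$. For distinct $a,b\in E$ we denote by $h_{ab}$ the logarithm of the left-hand side of \eqref{eq:bounds}. It is harmonic on $D\cap\C$.

\begin{definition}[Diametral pair]
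A pair $(a,b)\in E\times E$ is \emph{diametral} at $z$ if $h_{ab}(z)=u(z)$.
\end{definition}

For either metric, the images of a diametral pair in $K_z$ realise the diameter of $K_z$. Recall that a function is \emph{locally semiconvex} if it becomes convex near each point after adding a multiple of $|z|^2$.

\begin{lemma}[Semiconvexity]\label{lem:semiconvex}
The function $u$ is locally semiconvex on $D\cap\C$. If there is no diametral pair at $z$, then $\rho_D=\lambda_B$ near $z$ for some disc $B$.
\end{lemma}

\begin{proof}
The second derivatives of $h_{ab}$ are locally bounded, uniformly in $a,b$. For $\rho=\varphi$ we have $u=\max h_{ab}$, so $u$ is locally semiconvex and diametral pairs always exist.

Let $\rho=\mu$. The centre of the smallest disc containing $K_z$ is a convex combination of at most three points of $K_z$ on its boundary. Its squared radius is therefore the largest variance of a probability measure on $K_z$ with at most three atoms. Hence $u$ is the maximum of functions of the form
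\[
\tfrac12\log\Big(4\sum_{j<k}t_jt_k\,e^{2h_{a_ja_k}}\Big).
\]
These are locally semiconvex with a common constant, because the logarithm of a sum of exponentials of convex functions is convex.

If there is no diametral pair at $z$, then the centre lies in the interior of a triangle formed by three such boundary points. This property persists under M\"obius transformations close to the identity. Consequently the same disc $B$ is extremal at all points near $z$.
\end{proof}

\begin{lemma}[Isometries are conformal]\label{lem:conformal}
An isometry $f:D\to D'$ is conformal or anticonformal, and pulls back $\rho_{D'}|\mathrm dz|$ to $\rho_D|\mathrm dz|$.
\end{lemma}

\begin{proof}
The densities are positive and continuous. In local coordinates $f$ is therefore locally bi-Lipschitz, and $|f(z')-f(z)|/|z'-z|\to\rho_D(z)/\rho_{D'}(f(z))$ as $z'\to z$. Thus $f$ or $\bar f$ is $1$-quasiconformal, and hence conformal \cite{LV}.
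\end{proof}

\subsection{Countably Lipschitz Maps}
The following class of maps is the natural setting for our computations.

\begin{definition}[Countably Lipschitz map]
A map defined on a measurable set $Z\subset\C$ is \emph{countably Lipschitz} if, up to a null set, $Z$ is a countable union of measurable sets on each of which the map is Lipschitz.
\end{definition}

We use the following standard facts, see \cite[Sections 3.1--3.2]{Federer} and \cite[Chapter 6]{EG}.
\begin{itemize}
\item[(L1)] A countably Lipschitz map $F$ has an approximate differential $\mathrm dF$ almost everywhere, and the chain rule holds for compositions with smooth maps. Two such maps that agree on a set have the same differential almost everywhere on that set. The sets in the definition can be chosen so that $F$ agrees on each of them with a $C^1$ map.
\item[(L2)] The gradient of a locally semiconvex function is countably Lipschitz. Its differential is symmetric and gives the second-order Taylor expansion at almost every point. It is the density of the absolutely continuous part of the distributional Hessian, and the singular part is positive semidefinite.
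\item[(L3)] A measurable right inverse of a Lipschitz map between planar sets is countably Lipschitz.
\item[(L4)] Let $\tau$ and $F$ be real-valued and countably Lipschitz. If $F=F_0\circ\tau$ for some function $F_0$, then $\mathrm dF\wedge\mathrm d\tau=0$ almost everywhere. If $\mathrm d\tau\ne0$ almost everywhere, then preimages of null sets under $\tau$ are null.
\end{itemize}
For (L3), note that by the area formula the points where the Lipschitz map has no invertible differential have a null image. The remaining points are covered by countably many Borel sets on which it is bi-Lipschitz \cite[Lemma 3.2.2]{Federer}. If the first claim of (L4) failed, then $(\tau,F)$ would map some compact set onto a compact set of positive area inside the graph of $F_0$, contrary to Fubini's theorem. The second claim follows from the coarea formula.

From now on, derivatives of non-smooth maps are understood in the sense of (L1), and identities between them hold almost everywhere. The exterior derivative of a $1$-form with countably Lipschitz coefficients is defined by the usual formula. It obeys the product rule and commutes with smooth changes of coordinates, but we may not assume that $\mathrm d(\mathrm dF)=0$.

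\subsection{The Normal Bundle}
Let $E\subset\C$ be compact. For $r>0$, denote by $N^r$ the compact set of pairs $(a,n)$ with $a\in E$ and $|n|=1$ for which the open disc of radius $r$ centred at $a+rn$ does not meet $E$. The \emph{normal bundle} of $E$ is $N(E):=\bigcup_{r>0}N^r$. The next lemma is well known, cf.\ \cite{HLW}, and we include its short proof.

\begin{lemma}[Parametrisation of the normal bundle]\label{lem:normal}
The set $N(E)$ is a countable union of compact sets $N_j$, each of which is the bi-Lipschitz image of a subset of $\R$. Every countably Lipschitz map $(a,n):Z\to N(E)$ satisfies $\langle\mathrm da,n\rangle=0$.
\end{lemma}

\begin{proof}
Let $(a,n),(a',n')\in N^r$ and put $\delta:=|a-a'|^2+|n-n'|^2$. Since the two discs miss $E$,
\[
\langle a'-a,n\rangle\le\frac{|a-a'|^2}{2r},\qquad
\langle a-a',n'\rangle\le\frac{|a-a'|^2}{2r}.
\]
These inequalities give $|\langle a'-a,n\rangle|\le C_r\delta$, which proves the second claim.

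Their sum gives $\langle a-a',n-n'\rangle\ge-|a-a'|^2/r$. The points $x=a+rn/4$ and $x'=a'+rn'/4$ therefore satisfy
\[
|x-x'|^2\ge\tfrac12|a-a'|^2+\tfrac{r^2}{16}|n-n'|^2,
\qquad|\langle x'-x,n\rangle|\le C'_r\delta.
\]
Hence $(a,n)\mapsto\langle x,in_0\rangle$ is bi-Lipschitz on a small neighbourhood of any $(a_0,n_0)$ in $N^r$. Finitely many such neighbourhoods cover $N^r$.
\end{proof}

\section{Local Structure of the Density}\label{sec:structure}

In this section we differentiate diametral pairs with respect to $z$. We assume that $\infty\in D$, so that $E\subset\C$ is compact. At almost every point we may define
\begin{equation}\label{eq:AS}
A_u:=\tfrac14e^{2u}-u_{z\bar z},\qquad S_u:=u_{zz}-u_z^2.
\end{equation}
If $g$ is conformal and $v=u\circ g+\log|g'|$, then the chain rule gives
\begin{equation}\label{eq:transform}
A_v=(A_u\circ g)\,|g'|^2,\qquad S_v=(S_u\circ g)\,g'^2+\tfrac12\{g,w\},
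\end{equation}
where $\{g,w\}=(g''/g')'-\frac12(g''/g')^2$ is the Schwarzian derivative.

Let $Z$ be the set of points at which $u$ is twice differentiable in the sense of (L2) and $(A_u,S_u)\ne(0,0)$. Both quantities vanish for the hyperbolic density of a disc. By Lemma~\ref{lem:semiconvex} there is thus a diametral pair $(a,b)$ at every $z\in Z$. We choose it measurably, for instance as the lexicographically smallest one, and define $\alpha,\beta,c,q$ by
\[
\alpha:=\frac1{a-z}=c+q,\qquad\beta:=\frac1{b-z}=c-q.
\]
The function $u-h_{ab}$ attains its minimum $0$ at $z$, so
\begin{equation}\label{eq:jet}
e^u=2|q|,\qquad u_z=c,\qquad\Delta u\ge0\qquad\text{on }Z.
\end{equation}
In particular $c$ and $|q|$ are countably Lipschitz, and
\begin{equation}\label{eq:dc}
\mathrm dc=(S_u+c^2)\dd z+(|q|^2-A_u)\dd\bar z,
\qquad
\mathrm d\log|q|=c\dd z+\bar c\dd\bar z.
\end{equation}

Since $\alpha$ and $\beta$ realise the diameter of $K_z$, this set has a supporting line at $\alpha$ with outer normal $q$, and one at $\beta$ with outer normal $-q$. Applying $\zeta\mapsto z+1/\zeta$, we find that $(a,n_a)$ and $(b,n_b)$ belong to $N(E)$, where
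\begin{equation}\label{eq:normals}
n_a:=-\frac q{|q|}\,\frac{\bar\alpha}\alpha,\qquad
n_b:=\frac q{|q|}\,\frac{\bar\beta}\beta.
\end{equation}

\subsection{Differentiability of Diametral Pairs}
The direction of $q$ is not determined by \eqref{eq:jet}. We obtain its regularity from the normal bundle.

\begin{lemma}[Diametral pairs are countably Lipschitz]\label{lem:lipschitz}
The function $q$ is countably Lipschitz on $Z$. Hence so are $a,b,n_a$ and $n_b$.
\end{lemma}

\begin{proof}
After dividing $Z$ into countably many pieces, we may assume that $c$ and $|q|$ agree with $C^1$ functions $\tilde c$ and $\tilde R$, and that $(a,n_a)$ takes values in one of the sets $N_j$. Extend the parametrisation of $N_j$ to a Lipschitz map $\tau\mapsto(a_0(\tau),n_0(\tau))$ on $\R$. Then $(a,n_a)=(a_0,n_0)(\tau(z))$ for a measurable function $\tau(z)$. Define
\[
\Phi(z,\tau):=\tilde c(z)-\alpha_0-\tilde R(z)\,n_0(\tau)\,\frac{\alpha_0}{\bar\alpha_0},
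\qquad\text{where }\alpha_0=\frac1{a_0(\tau)-z}.
\]
This map is locally Lipschitz, and its differential $\mathrm d_z\Phi$ in the first variable is jointly continuous. By \eqref{eq:normals} we have $\Phi(z,\tau(z))=0$. For almost every $z$, formula \eqref{eq:dc} gives at this point
\[
\mathrm d_z\Phi=\mathrm dc-\alpha^2\dd z+q\big((c+\alpha)\dd z+(\bar c-\bar\alpha)\dd\bar z\big)
=S_u\dd z-A_u\dd\bar z\ne0 .
\]

Write $z=x+iy$. One of the real components of $\Phi$ has a non-zero derivative with respect to $x$ or $y$, say $y$. By the implicit function theorem, its zero set near $(z,\tau(z))$ is a Lipschitz graph $y=Y(x,\tau)$. Countably many such neighbourhoods suffice. On the corresponding subsets of $Z$, the map $z\mapsto(x,\tau(z))$ is a right inverse of $(x,\tau)\mapsto x+iY(x,\tau)$. By (L3), the function $\tau(z)$ is countably Lipschitz, and so are $a$ and $q=\alpha-c$.
\end{proof}

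The next result says that the circular arcs through $a,z,b$ behave to first order like the leaves of a foliation by geodesics. We use the real $1$-forms
\[
\xi:=\re(q\dd z),\qquad\nu:=\im(q\dd z).
\]

\begin{prop}[First-order structure equations]\label{prop:first}
Let $\Lambda:=A_u/|q|^2$. There is a real function $\kappa$ on $Z$ such that, almost everywhere on $Z$,
\begin{equation}\label{eq:first}
\Lambda\ne0,\qquad S_u=\Lambda q^2,\qquad\frac{\mathrm dq}q=2u_z\dd z+i\kappa\nu .
\end{equation}
In particular, $|S_u|=|A_u|$ almost everywhere in $D$.
\end{prop}

\begin{proof}
\emph{Step 1.} We have $\mathrm d\alpha=\alpha^2(\mathrm dz-\mathrm da)$, and $\mathrm da$ is perpendicular to $n_a$ by Lemma~\ref{lem:normal}. The same applies to $b$. Hence there are real $1$-forms $\eta_a,\eta_b$ with
\begin{equation}\label{eq:dalpha}
\mathrm d\alpha=\alpha^2\dd z+iq\,\eta_a,\qquad
\mathrm d\beta=\beta^2\dd z+iq\,\eta_b.
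\end{equation}
Adding these equations and using \eqref{eq:dc}, we obtain
\[
\frac i2(\eta_a+\eta_b)=\frac{S_u-q^2}q\dd z+\frac{|q|^2-A_u}q\dd\bar z.
\]
The right-hand side is purely imaginary only if $S_u/q=A_u/\bar q$. This means that $S_u=\Lambda q^2$, and then $\Lambda\ne0$ by the definition of $Z$. The sum and the difference of the equations \eqref{eq:dalpha} now read
\begin{equation}\label{eq:sumdiff}
\eta_a+\eta_b=4(\Lambda-1)\nu,\qquad
\frac{\mathrm dq}q=2c\dd z+\frac i2(\eta_a-\eta_b).
\end{equation}

\emph{Step 2.} Define real $1$-forms $\sigma,\psi$ by $\mathrm da=in_a\sigma$ and $\mathrm dn_a=in_a\psi$. From \eqref{eq:normals}--\eqref{eq:sumdiff},
\begin{align}
\sigma&=\frac{|q|}{|\alpha|^2}\,\eta_a,\label{eq:sigma}\\
\psi&=\im\frac{\mathrm dq}q-2\im\frac{\mathrm d\alpha}\alpha
=\Big(1-2\re\frac q\alpha\Big)\eta_a-2\Lambda\nu
=H\sigma-2\Lambda\nu,\label{eq:psi}
\end{align}
where $H:=(|c|^2-|q|^2)/|q|$.

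On each of the pieces in the proof of Lemma~\ref{lem:lipschitz}, the pair $(a,n_a)$ is a Lipschitz function of $\tau(z)$. Thus $\sigma$ and $\psi$ are multiples of $\mathrm d\tau$. Since $\Lambda\nu\ne0$, equation \eqref{eq:psi} shows that
\begin{equation}\label{eq:dtau}
\mathrm d\tau\text{ is a non-zero multiple of }\nu .
\end{equation}
It follows that $\eta_a=k_a\nu$ for a real function $k_a$, and by symmetry $\eta_b=k_b\nu$. Then \eqref{eq:sumdiff} gives the last equation in \eqref{eq:first}, with
\begin{equation}\label{eq:kakb}
k_a+k_b=4(\Lambda-1),\qquad k_a-k_b=2\kappa.\qedhere
\end{equation}
\end{proof}

\subsection{A Commutation Relation}
Let $\theta:=\arg q$. By \eqref{eq:first},
\begin{equation}\label{eq:dtheta}
\mathrm d\theta=2\im(c\dd z)+\kappa\nu.
\end{equation}
We show that the mixed second derivatives of $\theta$ agree wherever $\Lambda$ and $\kappa$ can be differentiated. The reason is that the tangent line of $N(E)$ at $(a,n_a)$ does not depend on the point $z$ from which it is observed.

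\begin{prop}[Second-order structure equation]\label{prop:second}
If $\Lambda$ and $\kappa$ are countably Lipschitz on a measurable set $Z'\subset Z$, then $\mathrm d(\mathrm d\theta)=0$ almost everywhere on $Z'$.
\end{prop}

\begin{proof}
Denote by $\partial_e$ the derivative in the direction of the vector $e=1/q$, for which $\xi(e)=1$ and $\nu(e)=0$. As $\eta_a$ and $\eta_b$ vanish on $e$, equation \eqref{eq:dalpha} gives
\[
\partial_e\alpha=\frac{\alpha^2}q,\qquad\partial_e\beta=\frac{\beta^2}q,\qquad
\partial_ec=\frac{c^2+q^2}q,\qquad\partial_eq=2c.
\]
Thus $\partial_e$ multiplies each of $|q|$ and $|c|^2-|q|^2$ by $2\re(c/q)$, and
\begin{equation}\label{eq:along}
\partial_eH=0,\qquad
\partial_e\log\frac{|q|}{|\alpha|^2}=-2,\qquad
\partial_e\log\frac{|q|}{|\beta|^2}=2.
\end{equation}

\emph{Step 1: The tangent line of the normal bundle.} By \eqref{eq:kakb}, the function
\[
\Gamma:=\frac{k_a|q|}{2\Lambda|\alpha|^2}
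\]
is countably Lipschitz on $Z'$. Equations \eqref{eq:sigma} and \eqref{eq:psi} take the form
\[
\sigma=\Gamma\cdot2\Lambda\nu,\qquad\psi=(H\Gamma-1)\cdot2\Lambda\nu.
\]
By \eqref{eq:dtau} and (L4), the Lipschitz curve $(a_0,n_0)$ is differentiable at $\tau(z)$ for almost every $z$, and its derivative there determines the ratio of $\sigma$ to $\psi$. Hence, on each piece and outside a null set, the point $[\Gamma:H\Gamma-1]$ of the real projective line is a function of $\tau(z)$.

By (L4), applied in affine charts, and by \eqref{eq:dtau}, this point has zero derivative in the direction $e$. Since $\partial_eH=0$, we conclude that $\partial_e\Gamma=0$. The same argument applies to $b$, so \eqref{eq:along} yields
\[
\partial_e(k_a/\Lambda)=2k_a/\Lambda,\qquad\partial_e(k_b/\Lambda)=-2k_b/\Lambda.
\]
In view of \eqref{eq:kakb}, the sum and the difference of these equations give
\begin{equation}\label{eq:riccati}
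\partial_e\Lambda=\kappa\Lambda,\qquad\partial_e\kappa=\kappa^2+4(\Lambda-1).
\end{equation}

\emph{Step 2: The exterior derivative.} We have $\xi\wedge\nu=|q|^2\dd x\wedge\mathrm dy$. From \eqref{eq:dc} and \eqref{eq:first},
\[
\mathrm d\big(2\im(c\dd z)\big)=4(1-\Lambda)\,\xi\wedge\nu,
\qquad
\mathrm d\nu=\im(\mathrm dq\wedge\mathrm dz)=-\kappa\,\xi\wedge\nu.
\]
Moreover $\mathrm d\kappa\wedge\nu=\partial_e\kappa\;\xi\wedge\nu$. The exterior derivative of \eqref{eq:dtheta} is therefore
\[
\big(4(1-\Lambda)+\partial_e\kappa-\kappa^2\big)\,\xi\wedge\nu,
\]
which vanishes by \eqref{eq:riccati}.
\end{proof}

\section{Classification of Local Isometries}\label{sec:local}

In this section we compare the structure equations of two domains, in a coordinate adapted to the Schwarzian derivative of the isometry.

\begin{definition}[Adapted coordinate]
Let $W\subset\C$ be open and connected, and let $g_1:W\to D$ and $g_2:W\to D'$ be conformal embeddings. Put $p_j:=\frac12\{g_j,w\}$. We call $w=s+it\in W$ an \emph{adapted coordinate} if $p_2-p_1=2i$ and the two maps pull back $\rho_D|\mathrm dz|$ and $\rho_{D'}|\mathrm dz|$ to the same metric $e^v|\mathrm dw|$.
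\end{definition}

The functions $v,p_1,p_2$ do not change when the domains are moved by orientation-preserving M\"obius transformations. In particular $v$ is locally semiconvex on $W$. When proving statements that hold almost everywhere, we may assume that both domains contain $\infty$ and disregard the poles of $g_1$ and $g_2$.

\subsection{A Closed Differential System}
We first show that in an adapted coordinate one can differentiate any number of times, as though $v$ were smooth.

\begin{lemma}[Differential system]\label{lem:system}
In an adapted coordinate, $\Delta v\ge0$ almost everywhere, and there is a countably Lipschitz function $m:W\to\R\setminus\{0\}$ such that
\begin{gather}
A_v=\tfrac12(m+m^{-1}),\qquad S_v=p_1+\tfrac12(m-m^{-1})+i,\label{eq:hessian}\\
m_s=(m+m^{-1})\,v_s,\qquad(m^{-1})_t=(m+m^{-1})\,v_t.\label{eq:m}
\end{gather}
The class $\mathcal A$ of all smooth functions of $(s,t,v,v_s,v_t,m)$ is closed under $\partial_s$ and $\partial_t$, and these derivatives commute on $\mathcal A$.
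\end{lemma}

\begin{proof}
\emph{Step 1: The second derivatives of $v$.} Proposition~\ref{prop:first} and \eqref{eq:transform} give
\[
|S_v-p_1|=|A_v|=|S_v-p_2|.
\]
As $p_2-p_1=2i$, it follows that $S_v-p_1=x+i$ and $S_v-p_2=x-i$ for a real function $x$ with $A_v^2=1+x^2$. Setting $m:=A_v+x$, we have $m^{-1}=A_v-x$, which gives \eqref{eq:hessian}. Since $A_v\ne0$, almost every point of $W$ is mapped into the set $Z$ of each domain. In particular $\Delta v\ge0$ by \eqref{eq:jet}.

\emph{Step 2: The derivatives of $m$.} Let $q_j\dd w$ be the pull-back by $g_j$ of the form $q\dd z$ of the respective domain, and let $\theta_j:=\arg q_j$. The equations \eqref{eq:first} pull back to
\[
S_v-p_j=A_v\,e^{2i\theta_j},\qquad
\mathrm d\theta_j=v_s\dd t-v_t\dd s+\kappa_j\im(q_j\dd w).
\]
The first of these gives $\cot\theta_1=m$ and $\cot\theta_2=-m$. Hence $m$ is countably Lipschitz by Lemma~\ref{lem:lipschitz}, and $\mathrm d\theta_2=-\mathrm d\theta_1$.

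The forms $\im(q_1\dd w)$ and $\im(q_2\dd w)$ vanish on the vectors $(m,-1)$ and $(m,1)$, respectively. Evaluating the second equation on these vectors, we find
\[
m\,\partial_s\theta_1-\partial_t\theta_1=-v_s-mv_t,\qquad
-m\,\partial_s\theta_1-\partial_t\theta_1=v_s-mv_t.
\]
Therefore
\begin{equation}\label{eq:theta1}
\partial_s\theta_1=-v_s/m,\qquad\partial_t\theta_1=mv_t,
\end{equation}
and this is \eqref{eq:m}, since $\mathrm dm=-(1+m^2)\dd\theta_1$.

\emph{Step 3: Commutation.} Equations \eqref{eq:AS}, \eqref{eq:hessian} and \eqref{eq:m} express the derivatives of $v_s,v_t,m$ as members of $\mathcal A$. So $\mathcal A$ is closed under differentiation. By the chain rule it suffices to check commutation on $v$, on $m$ and on $v_w=\frac12(v_s-iv_t)$. For $v$ it is part of (L2).

The functions $\Lambda=4e^{-2v}A_v$ and $\kappa_1$ are countably Lipschitz, by \eqref{eq:hessian} and \eqref{eq:theta1}. Proposition~\ref{prop:second} thus applies on $g_1(W)$. Since $\theta_1=\theta\circ g_1+\arg g_1'$, the mixed derivatives of $\theta_1$ agree, and hence so do those of $m=\cot\theta_1$.

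Finally, $v_{ww}=v_w^2+p_1+x+i$ and $v_{w\bar w}=\frac14e^{2v}-A_v$. As $p_1$ is holomorphic,
\begin{align*}
\partial_{\bar w}v_{ww}-\partial_wv_{w\bar w}
&=\partial_{\bar w}x+\partial_wA_v-2v_wA_v\\
&=\tfrac12\big(m_s-i(m^{-1})_t\big)-(v_s-iv_t)A_v,
\end{align*}
and this vanishes by \eqref{eq:m}.
\end{proof}

\begin{prop}[Separation of variables]\label{prop:separation}
In an adapted coordinate, $v$ is locally convex and $v_sv_t=0$ almost everywhere. Moreover $p_1$ is a constant with $\im p_1=-1$, so that $p_2=\overline{p_1}$.
\end{prop}

\begin{proof}
\emph{Step 1: The Liouville form.} Consider the positive members
\[
U:=\frac{e^{2v}}{1+m^{-2}},\qquad V:=\frac{e^{2v}}{1+m^2}
\]
of $\mathcal A$. Then $e^{2v}=U+V$ and $m^2=U/V$, and \eqref{eq:m} gives $U_t=V_s=0$. We use primes for the $s$-derivatives of $U$ and for the $t$-derivatives of $V$. By Lemma~\ref{lem:system}, all of $U',U'',\dots$ have zero $t$-derivative, and all of $V',V'',\dots$ have zero $s$-derivative. With $\varepsilon:=\operatorname{sign}m$, the equation $\Delta v=e^{2v}-4A_v$ becomes
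\begin{equation}\label{eq:liouville}
(U''+V'')(U+V)-U'^2-V'^2=2(U+V)^3-\frac{4\varepsilon\,(U+V)^3}{\sqrt{UV}}.
\end{equation}

\emph{Step 2: $v_sv_t=0$.} Suppose that $U'V'\ne0$ on a set of positive measure, on which we may take $\varepsilon$ to be constant. Define there $X:=(U')^{-1}\partial_s$ and $Y:=(V')^{-1}\partial_t$. On smooth functions of $(U,V)$ these operators act as $\partial_U$ and $\partial_V$.

Applying $Y^2$ to the left-hand side of \eqref{eq:liouville} gives
\[
U\cdot Y^2(V'')+Y^2(V''V-V'^2).
\]
Both expressions $Y^2(\cdot)$ are rational functions of $V,V',V'',\dots$, so $X^2$ annihilates the result. The operator $X^2Y^2$ also annihilates $(U+V)^3$. On the other hand, expanding the last term of \eqref{eq:liouville} into monomials shows that
\[
\partial_U^2\partial_V^2\,\frac{(U+V)^3}{\sqrt{UV}}=\frac{\Pi(U,V)}{(UV)^{5/2}},
\]
where $\Pi$ is a homogeneous cubic polynomial in which $U^3$ has the coefficient $45/16$. Hence $\Pi(U,V)=0$ almost everywhere on our set, and applying $X^3$ gives a contradiction. Since $U'=2e^{2v}v_s$ and $V'=2e^{2v}v_t$, we conclude that $v_sv_t=0$.

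\emph{Step 3: Consequences.} By (L1), we have $v_{st}=v_{tt}=0$ almost everywhere on $\{v_t=0\}$, and $v_{st}=v_{ss}=0$ almost everywhere on $\{v_s=0\}$. As $\Delta v\ge0$, the Hessian of $v$ is positive semidefinite almost everywhere. By (L2), $v$ is locally convex.

Furthermore $\im S_v=\frac12(v_sv_t-v_{st})=0$, so \eqref{eq:hessian} gives $\im p_1=-1$. The holomorphic function $p_1$ is therefore constant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}
We restate the theorem in a more precise form, which we also need in the next section.

\begin{restated}[Local isometries]
Let $G\subset D$ be open and connected, and let $f:G\to D'$ be a conformal embedding that preserves the densities and is not M\"obius. After moving $D$ and $D'$ by M\"obius transformations, there exist $\gamma\in\C$ with $\gamma^2\notin\R$ and an open set $\Omega\subset\C$ such that $w\mapsto e^{\gamma w}$ maps $\Omega$ conformally onto $G$ and
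\[
f(e^{\gamma w})=e^{\bar\gamma w},\qquad w\in\Omega.
\]
Here $w$ is an adapted coordinate. Thus $f$ is a branch of $z^\chi$ with $\chi=\bar\gamma/\gamma\notin\R$.
\end{restated}

\begin{proof}
Choose a finite point of $G$ at which $\{f,z\}\ne0$. Near it, let $w$ be a primitive of $\sqrt{\{f,z\}/4i}$. Let $g_1$ be its local inverse, and put $g_2:=f\circ g_1$. Then
\[
\{g_2,w\}-\{g_1,w\}=\{f,z\}\,g_1'^2=4i,
\]
so $w$ is an adapted coordinate. By Proposition~\ref{prop:separation} there is a constant $\gamma$ with $\gamma^2=-4p_1\notin\R$ and $\bar\gamma^2=-4p_2$. Since $\{e^{\gamma w},w\}=-\gamma^2/2$, the maps $g_1$ and $g_2$ agree with $e^{\gamma w}$ and $e^{\bar\gamma w}$ up to M\"obius transformations. We move the domains so that they agree exactly.

By the identity theorem,
\[
zf'(z)=\chi f(z)\qquad\text{and}\qquad\{f,z\}=\frac{1-\chi^2}{2z^2}
\]
throughout $G$. The quadratic differential $\{f,z\}\dd z^2$ is holomorphic on $G$, so $0,\infty\notin G$. The first identity then shows that $f$ has no zeros or poles.

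If a closed curve in $G$ winds $n$ times around $0$, then its image under $f$ winds $\chi n$ times. As $\chi$ is not real, $n=0$. Hence $w=\gamma^{-1}\log z$ extends to a single-valued injective function on $G$. On its image $\Omega$, the identities $f(e^{\gamma w})=e^{\bar\gamma w}$ and $p_2-p_1=2i$ persist.
\end{proof}

\section{Spiral Domains and Global Isometries}\label{sec:global}

In this section we verify that the maps $P_\ell$ are isometries. We then combine the convexity of $v$ with the completeness of the metric to show that there are no other exceptions.

\subsection{The Exceptional Isometries}

\begin{lemma}[Symmetries of spiral domains]\label{lem:spiral}
The map $P_\ell:D_{\ell,\omega}\to D_{-\ell,\omega}$ is an isometry of both metrics. Every Euclidean symmetry of the strip $\Sigma_{\ell,\omega}$ induces an isometry of $D_{\ell,\omega}$.
\end{lemma}

\begin{proof}
Write $y_\ell(\zeta):=\im((1-i\ell)\zeta)$. Translations of $\Sigma_{\ell,\omega}$ along itself correspond to the maps $z\mapsto e^{(1+i\ell)t}z$. Hence the metric of $D_{\ell,\omega}$ has the form $F(y_\ell(\zeta))|\mathrm d\zeta|$.

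The M\"obius transformation $z\mapsto1/\bar z$ corresponds to $\zeta\mapsto-\bar\zeta$, and $y_{-\ell}(-\bar\zeta)=y_\ell(\zeta)$. It thus maps $D_{\ell,\omega}$ onto $D_{-\ell,\omega}$, and the metric of the latter is $F(y_{-\ell}(\zeta))|\mathrm d\zeta|$ with the same function $F$. The map $P_\ell$ corresponds to the rotation $\zeta\mapsto\frac{1-i\ell}{1+i\ell}\zeta$, which also carries $y_\ell$ to $y_{-\ell}$. It is therefore an isometry.

Finally, $z\mapsto e^{i\omega}/z$ preserves $D_{\ell,\omega}$ and replaces $y_\ell$ by $\omega-y_\ell$. Hence $F(y)=F(\omega-y)$, and the second claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:global}}

\begin{restated}[Classification of isometries]
For each of the two metrics, the isometries $f:D\to D'$ are exactly the restrictions of M\"obius transformations and the maps $M_2\circ P_\ell\circ M_1$ with $M_1(D)=D_{\ell,\omega}$.
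\end{restated}

\begin{proof}
The listed maps are isometries by Lemma~\ref{lem:spiral}. Conversely, let $f$ be an isometry that is not M\"obius. By Lemma~\ref{lem:conformal} we may assume, after a reflection, that it is conformal. We apply Theorem~\ref{thm:local} with $G=D$, and write $g(w):=e^{\gamma w}$. The metric $e^v|\mathrm dw|$ on $\Omega$ has compact closed balls, and Proposition~\ref{prop:separation} applies to $v$.

\emph{Step 1: $\Omega$ is convex.} Fix $w_*\in\Omega$. The set of those $w\in\Omega$ for which $[w_*,w]\subset\Omega$ is open. Suppose that points $w_n$ of this set converge to $w\in\Omega$. By local convexity, $v\le\max\{v(w_*),v(w_n)\}$ on $[w_*,w_n]$. These segments thus have bounded length in the metric and lie in one compact subset of $\Omega$. Hence $[w_*,w]\subset\Omega$. The set is therefore also closed, and by connectedness it is all of $\Omega$.

\emph{Step 2: $\Omega$ is a product of intervals.} The convex function $v$ is the supremum of its tangent planes at the points of any dense set of differentiability points. We use the points at which $v_sv_t=0$, where each tangent plane depends on only one coordinate. Hence
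\begin{equation}\label{eq:max}
v(s,t)=\max\{v_1(s),v_2(t)\}\qquad\text{on }\Omega,
\end{equation}
where $v_1$ and $v_2$ are convex functions on the projections $I$ and $J$ of $\Omega$ to the two axes. One of them may be identically $-\infty$.

The right-hand side of \eqref{eq:max} is finite and continuous on $I\times J$. A segment in $I\times J$ that started in $\Omega$ and left it would therefore reach $\partial\Omega$ after finite length. This is impossible, so $\Omega=I\times J$.

\emph{Step 3: $\Omega$ has no corner.} Suppose that $I\ne\R$ and $J\ne\R$. We treat the case where $I$ and $J$ have finite left endpoints $s_0$ and $t_0$; the other cases differ only by signs. Put $w_0:=s_0+it_0$ and $w_\delta:=w_0+(1+i)\delta$, where $\delta>0$ is small.

Since $g:\Omega\to D$ is a homeomorphism, $g$ maps $\partial\Omega\cap\C$ into $E$. The lower bound in \eqref{eq:bounds}, with $a=g(w_0+\delta)$ and $b=g(w_0+i\delta)$, gives
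\begin{equation}\label{eq:corner}
e^{v(w_\delta)}\ge\frac{\sqrt2+o(1)}\delta\qquad\text{as }\delta\to0.
\end{equation}

Now fix $s_1\in I$ and $t_1\in J$. The sides of $\Omega$ are mapped to analytic arcs, so $D$ contains discs tangent to these arcs at $g(s_0+it_1)$ and $g(s_1+it_0)$, on the side corresponding to $\Omega$. The upper bound in \eqref{eq:bounds} shows that $e^{v(s_0+\delta,t_1)}$ and $e^{v(s_1,t_0+\delta)}$ are at most $(1+o(1))/\delta$. By \eqref{eq:max},
\[
v(w_\delta)\le\max\{v(s_0+\delta,t_1),\,v(s_1,t_0+\delta)\},
\]
and this contradicts \eqref{eq:corner}.

\emph{Step 4: Conclusion.} It follows that $\gamma\Omega$ is a connected open union of parallel lines, with direction $\gamma$ or $i\gamma$. As $\gamma^2\notin\R$, this direction is a real multiple of $1+i\ell$ for some real $\ell\ne0$. Thus $\gamma\Omega$ is the preimage of an open interval under $y_\ell$. The exponential is injective on $\gamma\Omega$, and $y_\ell(\zeta+2\pi i)=y_\ell(\zeta)+2\pi$, so this interval has length $\omega\le2\pi$.

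After a rotation, therefore, $D=D_{\ell,\omega}$. Finally $\chi=\bar\gamma/\gamma=\pm(1-i\ell)/(1+i\ell)$, so $f$ is a constant multiple of $P_\ell$ or of $1/P_\ell$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:groups}}

\begin{restated}[Isometry classes and isometry groups]
Isometric domains are M\"obius equivalent. The M\"obius self-maps have index two in the isometry group of a M\"obius image of a spiral domain, and index one for every other domain.
\end{restated}

\begin{proof}
The map $z\mapsto1/\bar z$ takes $D_{\ell,\omega}$ onto $D_{-\ell,\omega}$. Together with Theorem~\ref{thm:global} this proves everything except the value of the index for $D_{\ell,\omega}$.

The points $0$ and $\infty$ are the only boundary points of a spiral domain near which its boundary is not an analytic arc. A M\"obius transformation between spiral domains therefore preserves $\{0,\infty\}$. In logarithmic coordinates it has the form $\zeta\mapsto\pm\zeta+\zeta_0$ or $\zeta\mapsto\pm\bar\zeta+\zeta_0$. By Theorem~\ref{thm:global} and Lemma~\ref{lem:spiral}, the isometries of $D_{\ell,\omega}$ thus correspond exactly to the Euclidean symmetries of $\Sigma_{\ell,\omega}$.

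Since $\ell\ne0$, the maps $\zeta\mapsto\pm\bar\zeta+\zeta_0$ do not preserve this strip. The M\"obius self-maps hence correspond to its orientation-preserving symmetries, which have index two.
\end{proof}

\end{document}
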